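\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\qed}{{\hfill$\Box$\medskip}}

\title{\vspace{-0.7cm}Monotone curves with no large clique-free subfamilies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fox and Pach proved that among $n$ curves in the plane, no $t$ of which pairwise intersect, at least $n/(\log n)^{O(\log t)}$ are pairwise disjoint. We give two constructions that limit how far this can be improved, even for $x$-monotone curves. (i) There are $n$ such curves, no $t$ pairwise intersecting, such that for every $s<t$, each subfamily with no $s$ pairwise intersecting members has size at most $n(16t/\log\log n)^{t-s}$. In particular, the independence number is $O_t(n/(\log\log n)^{t-2})$. (ii) For every $\varepsilon>0$, there are $n$ such curves with clique number $O_\varepsilon(\log\log n)$ and independence number at most $n/(\log n)^{1-\varepsilon}$.
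\end{abstract}

\section{Introduction}

The intersection graph of a finite family of curves in the plane is called a {\em string graph}. We apply the terms clique number, independent set, and chromatic number directly to the family. Thus a family is {\em $K_t$-free} if no $t$ of its members pairwise intersect. A curve is {\em $x$-monotone} if it is the graph of a continuous function on a closed interval.

Using the separator theorem of Matou\v sek~\cite{M}, Fox and Pach~\cite{FP} showed that a $K_t$-free family of $n$ curves has an independent set of size $n/(\log n)^{O(\log t)}$.\footnote{Logarithms are to base 2 unless another base is shown.} From this they derived their bounds on the chromatic number of string graphs, on quasi-planar graphs, and on the Erd\H os--Hajnal problem for curves. The conjectures behind the last two applications have since been proved; see Sadhu~\cite{S}, Pach, Tardos, and Zeng~\cite{PTZ}, and Tomon~\cite{T}. Here we return to the underlying question about independent sets. We treat it in the more general form proposed by Fox, Pach, and Suk~\cite{FPS}, after a problem of Erd\H os, Gallai, and Rogers: how large a $K_s$-free subfamily must a $K_t$-free family of $n$ curves contain?

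Three earlier constructions are relevant. Pawlik et al.~\cite{PKK} represented the graphs of Burling~\cite{B} by segments, obtaining triangle-free families of chromatic number $\Omega(\log\log n)$. Walczak~\cite{W} added weights to this construction and obtained triangle-free families of independence number $O(n/\log\log n)$. Krawczyk and Walczak~\cite{KW} used on-line coloring games to construct $K_t$-free string graphs of chromatic number $\Omega_t((\log\log n)^{t-2})$.

A large chromatic number does not by itself rule out large independent sets. Our first theorem rules them out with the same exponent as in~\cite{KW}. It uses only $x$-monotone curves, and one family works for all values of $s$.

\begin{theorem}\label{thm1}
For all integers $t\ge 3$ and $n\ge 4$, there is a $K_t$-free family of $n$ $x$-monotone curves such that, for every $s$ with $2\le s<t$, each of its $K_s$-free subfamilies has at most
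$$n\left(\frac{16t}{\log\log n}\right)^{t-s}$$
members.
\end{theorem}

The fractional chromatic number of a graph is at least its order divided by its independence number. The case $s=2$ therefore gives the following.

\begin{corollary}\label{cor1}
For every fixed $t\ge3$, there are $K_t$-free families of $n$ $x$-monotone curves with independence number $O_t(n/(\log\log n)^{t-2})$ and fractional chromatic number $\Omega_t((\log\log n)^{t-2})$.
\end{corollary}

The argument of~\cite{FP} halves the clique number repeatedly, losing a power of $\log n$ each time. In~\cite{FPS} it is shown that every $K_t$-free family of $n$ curves has a $K_{\lceil t/2\rceil}$-free subfamily of size $\Omega(n/\log^2 n)$, uniformly in $t$. Some power of $\log n$ must indeed be lost.

\begin{corollary}\label{cor2}
If $t=\lfloor\frac1{32}\log\log n\rfloor\ge3$, then there is a $K_t$-free family of $n$ $x$-monotone curves whose $K_{\lceil t/2\rceil}$-free subfamilies have at most $2n/(\log n)^{1/64}$ members.
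\end{corollary}

\noindent{\bf Proof} (using Theorem~\ref{thm1}): \hspace{1mm} Take $s=\lceil t/2\rceil$. Then $16t/\log\log n\le\frac12$ and $t-s=\lfloor t/2\rfloor>\frac1{64}\log\log n-1$. \qed

For $x$-monotone curves and fixed $t$, a better bound than that of~\cite{FP} is known. A theorem of Rok and Walczak~\cite{RW} implies that a $K_t$-free family of $x$-monotone curves meeting a common vertical line has bounded chromatic number. Splitting the plane recursively by vertical lines, one finds $\Omega_t(n/\log n)$ pairwise disjoint members in any $K_t$-free family of $n$ $x$-monotone curves. Our second theorem shows that almost the whole factor $\log n$ is lost already when the clique number has order $\log\log n$.

\begin{theorem}\label{thm2}
Let $r\ge4$ and $n\ge 2^{3r}$ be integers. There is a family of $n$ $x$-monotone curves with clique number at most $r\log\log n$ and independence number at most
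$$\frac{6rn}{(\log n)^{1-2/\log r}}.$$
\end{theorem}

Taking $r$ to be a large constant gives statement (ii) of the abstract. Taking $r=\lfloor\log\log n\rfloor$ gives clique number at most $(\log\log n)^2$ and independence number at most $n/(\log n)^{1-o(1)}$. It follows that any saving in the exponent of $\log n$ has an exponential cost in $t$.

\begin{corollary}\label{cor3}
For every $\varepsilon>0$ there is a $\delta>0$ with the following property. Suppose that $F$ is a positive function such that, for all $t\ge3$ and $n\ge4$, every $K_t$-free family of $n$ $x$-monotone curves has an independent set of size at least $n/(F(t)(\log n)^{1-\varepsilon})$. Then $F(t)\ge 2^{\delta t}$ for all sufficiently large $t$.
\end{corollary}

\noindent{\bf Proof} (using Theorem~\ref{thm2}): \hspace{1mm} Fix $r\ge4$ with $2/\log r\le\varepsilon/2$. For large $t$, put $\ell=\lfloor (t-1)/r\rfloor$ and $n=2^{2^\ell}$. The family given by Theorem~\ref{thm2} is $K_t$-free. Comparing the two bounds on its independence number gives $F(t)\ge 2^{\varepsilon\ell/2}/(6r)$. \qed

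These results address only one side of the question. We prove no matching lower bound on the size of $K_s$-free subfamilies, so this note does not determine its order of magnitude.

Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~2 and~3, without using any outside result. Both proofs use the probes of~\cite{PKK}, weighted as in~\cite{W}. The recursion in Section~2 is a weighted counterpart of the strategy of Krawczyk and Walczak~\cite{KW}. The recursion in Section~3 is different. It uses a device familiar from lower bounds for on-line coloring, such as that of Halld\'orsson and Szegedy~\cite{HS}: the role of a vertex is decided only after the vertex has been presented.

\section{Proof of Theorem \ref{thm1}}

All rectangles below are closed and axis-parallel. A {\em configuration} consists of a rectangle called the {\em frame}, a finite family $A$ of $x$-monotone curves in its interior, and a nonempty finite set of {\em probes}. The probes are pairwise disjoint rectangles contained in the frame and standing on its bottom side. We write $A(P)$ for the set of curves meeting the probe $P$, and we require the following.
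\begin{enumerate}
\item[(C1)] If two curves intersect, then the first is strictly above the second on some vertical line and strictly below it on another.
\item[(C2)] Each curve in $A(P)$ meets $P$ in a horizontal segment that joins the two vertical sides of $P$ and lies strictly below its top side.
\item[(C3)] Each $A(P)$ is an independent set.
\end{enumerate}
We denote a configuration by the same letter as its family of curves. By (C2), the set $A(P)$ is ordered from bottom to top. We may always make a probe narrower, or {\em split} it into two disjoint narrower probes of the same height.

A configuration is {\em weighted} if every curve $\gamma$ has a positive weight $w(\gamma)$ and the probes carry a probability distribution $p$. For $I\subseteq A$, let $w(I)$ be the total weight of $I$, and let
$$p(I)=\sum_{P:\;A(P)\cap I\neq\emptyset}p(P)$$
be the probability that a random probe meets a member of $I$. A positive integer $D$ is a {\em denominator} of the configuration if all weights and probabilities are integer multiples of $1/D$. Weights can be traded for multiplicities.

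\begin{lemma}\label{blowup}
Let $A$ be a nonempty weighted configuration with denominator $D$, and let $n\ge Dw(A)$ be an integer. Let $w_s$ be the largest weight of a $K_s$-free subfamily of $A$. There is a family of $n$ $x$-monotone curves, with clique number at most that of $A$, in which for every $s\ge2$ each $K_s$-free subfamily has at most $2nw_s/w(A)$ members.
\end{lemma}

\noindent{\bf Proof:} \hspace{1mm} Put $M=D\lceil n/(Dw(A))\rceil$, so that $n\le Mw(A)\le 2n$. Replace each curve $\gamma$ by $Mw(\gamma)$ distinct vertical translates of itself. These are pairwise disjoint. If the translations are small enough, then translates of disjoint curves are disjoint by compactness, and translates of distinct intersecting curves intersect by (C1). Hence the clique number is unchanged. Moreover, the members of a $K_s$-free subfamily are translates of the members of a $K_s$-free subfamily of $A$, so there are at most $Mw_s\le 2nw_s/w(A)$ of them. Now keep any $n$ of the curves. \qed

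For integers $j,k\ge0$, define
$$g(j,k)=\sum_{i=0}^{k-1}\binom ji 2^{-i}.$$
This function is nondecreasing in $k$, and $g(j,0)=0$ and $g(j,k)\le(3/2)^j$. By Pascal's rule, for $k\ge1$ we have
\begin{equation}\label{pascal}
g(j+1,k)=g(j,k)+\tfrac12\,g(j,k-1).
\end{equation}
The next lemma is the weighted form of Theorem~\ref{thm1}.

\begin{lemma}\label{main1}
For all $j\ge0$ and $k\ge1$, there is a weighted configuration $A_{j,k}$ with denominator $D_j=2^{(3^j-1)/2}$, clique number at most $k$, and total weight $g(j,k)$, such that
\begin{equation}\label{key}
w(I)\le g(j,r)\,p(I)
\end{equation}
for every $r\ge0$ and every $I\subseteq A_{j,k}$ of clique number at most $r$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{thm1}} (using Lemma~\ref{main1}): \hspace{1mm} Write $\lambda=\log\log n$. If $\lambda\le16t$, then $n$ disjoint curves will do, so assume that $\lambda>16t\ge48$. Let $j=\lfloor\log_3\log n\rfloor$. Then $j>\lambda/\log 3-1\ge\lambda/2>8t$, and
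$$D_j\,g(j,t-1)\le 2^{(3^j-1)/2}(3/2)^j\le 2^{3^j}\le n.$$
Apply Lemma~\ref{blowup} to $A_{j,t-1}$. By (\ref{key}) we have $w_s\le g(j,s-1)$. We obtain a $K_t$-free family of $n$ curves whose $K_s$-free subfamilies have at most $2n\,g(j,s-1)/g(j,t-1)$ members.

To estimate this ratio, put $a_i=\binom ji2^{-i}$ and let $1\le r\le t-2$. For $0\le i<r$,
$$\frac{a_{i+1}}{a_i}=\frac{j-i}{2(i+1)}\ge\frac{j-t}{2t}\ge\frac{j}{4t}\ge\frac{\lambda}{8t}.$$
Therefore $g(j,r+1)\ge a_1+\dots+a_r\ge\frac{\lambda}{8t}\,g(j,r)$. Using this for $r=s-1,\dots,t-2$, we get
$$2n\,\frac{g(j,s-1)}{g(j,t-1)}\le 2n\left(\frac{8t}{\lambda}\right)^{t-s}\le n\left(\frac{16t}{\lambda}\right)^{t-s},$$
as claimed. \qed

All the geometry that we need is contained in one operation. It joins an arbitrary configuration completely to the top curves of a probe, while keeping every curve $x$-monotone.

\begin{lemma}\label{insert}
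Let $A$ and $C$ be configurations, and let $P$ be a probe of $A$. Let $Z$ consist of the top $m$ curves of $A(P)$, where $0\le m\le|A(P)|$. The curves of $A$ and $C$ can be redrawn as a single configuration with the following properties.
\begin{enumerate}
\item[(a)] The intersection graphs of $A$ and of $C$ are unchanged. Every curve of $C$ intersects all curves of $Z$ and no other curve of $A$.
\item[(b)] The probes of $A$ other than $P$ are kept, and they meet the same curves in the same order.
\item[(c)] In place of $P$, there is one new probe for each probe $S$ of $C$. From bottom to top, it meets the curves of $A(P)\setminus Z$, then those of $C(S)$, and no others.
\end{enumerate}
\end{lemma}

We call this operation {\em inserting $C$ into $P$, joined to $Z$}.

\medskip
\noindent{\bf Proof:} \hspace{1mm} Choose a rectangle $R$ in the interior of $P$ that lies strictly above the segments of $A(P)\setminus Z$ and strictly below those of $Z$. Translate and scale $C$ so that its frame becomes $R$. For each $\gamma\in C$, choose two numbers $x_\gamma$ and $x'_\gamma$ in the projection of $\gamma$ to the $x$-axis, with all chosen numbers distinct. Narrow the probes of $C$ so that their projections contain none of these numbers, and extend them down to the bottom side of $P$. These are the new probes.

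Take a smooth function $\phi:\mathbb R\to[0,1]$ that equals $1$ at every $x_\gamma$, and that vanishes at every $x'_\gamma$, on the projections of the new probes, and outside the projection of $R$. Let $y_1<\dots<y_m$ be the heights of the segments of $Z$ in $P$. Choose heights $z_1<\dots<z_m$ below $R$, but above the bottom side of $P$ and above all segments of $A(P)\setminus Z$. Inside $P$, replace the segment at height $y_i$ by the graph of
$$x\longmapsto (1-\phi(x))\,y_i+\phi(x)\,z_i .$$

These arcs stay in $P$, remain in the same strict vertical order, and stay above the segments of $A(P)\setminus Z$. So on every vertical line the order of the curves of $A$ is unchanged. Each arc is below $\gamma\in C$ at $x_\gamma$ and above it at $x'_\gamma$, and hence intersects $\gamma$ in the way required by (C1). No curve of $A\setminus Z$ meets $R$. This proves (a). Nothing has changed outside $P$, which gives (b). Over the new probes, the curves of $Z$ still run above $R$, which gives (c) and (C2). Finally, $(A(P)\setminus Z)\cup C(S)$ is independent by (a), so (C3) holds. \qed

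\noindent{\bf Proof of Lemma~\ref{main1}:} \hspace{1mm} If $j=0$ or $k=1$, take one horizontal segment of weight $1$ and one probe meeting it. Here $g(j,k)=1$, and (\ref{key}) holds because $g(j,r)\ge1$ for $r\ge1$.

For $k\ge2$, we build $A_{j+1,k}$ from $A=A_{j,k}$ and $C=A_{j,k-1}$ in two stages. First, into each probe $P$ of $A$ insert a copy $B_P$ of $A$, joined to the empty set. This produces one probe for each ordered pair $(P,Q)$ of probes of $A$, meeting $A(P)$ and, above it, $B_P(Q)$. Second, split each of these probes in two. Keep one part, and into the other insert a copy $C_{P,Q}$ of $C$, joined to $B_P(Q)$.

Let $w_A,p_A$ and $w_C,p_C$ denote the weights and probabilities of $A$ and $C$, and also of their copies. The new configuration has two kinds of probes, to which we assign probabilities as follows. Here $S$ ranges over the probes of $C$.
$$
\begin{array}{c|c|c}
\mbox{probe}&\mbox{curves met}&\mbox{probability}\\ \hline
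\rule{0pt}{13pt}(P,Q)&A(P)\cup B_P(Q)&\frac12\,p_A(P)p_A(Q)\\[3pt]
(P,Q,S)&A(P)\cup C_{P,Q}(S)&\frac12\,p_A(P)p_A(Q)p_C(S)
\end{array}
$$
The new weights are
$$\tfrac12 w_A\ \mbox{ on }A,\qquad \tfrac12 p_A(P)w_A\ \mbox{ on }B_P,\qquad \tfrac12 p_A(P)p_A(Q)w_C\ \mbox{ on }C_{P,Q}.$$
The probabilities add up to $1$, and $2D_j^3=D_{j+1}$ is a denominator. By (\ref{pascal}), the total weight is $g(j,k)+\frac12g(j,k-1)=g(j+1,k)$.

The only intersections between different copies are those between $C_{P,Q}$ and $B_P(Q)$. Since $B_P(Q)$ is independent, a clique containing a curve of $C_{P,Q}$ has at most $(k-1)+1$ members. Every other clique lies in $A$ or in a single $B_P$. So the clique number is at most $k$.

It remains to check (\ref{key}). The case $r=0$ is trivial. Let $r\ge1$, let $I$ have clique number at most $r$, and write $g=g(j,r)$ and $g'=g(j,r-1)$. Choose $P$ and $Q$ independently at random according to $p_A$. Let $a$ be the indicator of the event $I\cap A(P)\ne\emptyset$, let $b$ be the indicator of the event $I\cap B_P(Q)\ne\emptyset$, and let $c=p_C(I\cap C_{P,Q})\in[0,1]$. From the table,
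\begin{equation}\label{hit}
p(I)=\mathbb E\left[a+(1-a)\,\frac{b+c}2\right].
\end{equation}
If $b=1$, then some curve of $I\cap B_P$ intersects every curve of $C_{P,Q}$, so $I\cap C_{P,Q}$ has clique number at most $r-1$. Applying the induction hypothesis to $A$, to each $B_P$, and to each $C_{P,Q}$, we find that
\begin{equation}\label{weight}
w(I)\le\mathbb E[X],\qquad\mbox{where}\quad X=\frac12\Big(ga+gb+\big(bg'+(1-b)g\big)c\Big).
\end{equation}
We compare the two random variables for each choice of $P$ and $Q$.

{\bf Case 1:} $a=0$. Since $g'\le g$, we have $X\le g\cdot\frac{b+c}2\le g(j+1,r)\cdot\frac{b+c}2$.

{\bf Case 2:} $a=1$. If $b=0$, then $X\le g$. If $b=1$, then $X\le g+\frac12g'$. By (\ref{pascal}), in either event $X\le g(j+1,r)$.

In both cases, $X$ is at most $g(j+1,r)$ times the expression inside the expectation in (\ref{hit}). Together with (\ref{weight}), this gives $w(I)\le g(j+1,r)\,p(I)$. \qed

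\section{Proof of Theorem \ref{thm2}}

Call a weighted configuration {\em admissible} if $w(I)\le p(I)$ for every independent set $I$. One step of the recursion in Section~2 roughly triples the logarithm of the denominator, but multiplies the total weight by at most $3/2$. The following step multiplies these two quantities by about $r$ and $r/4$, respectively.

\begin{lemma}\label{main2}
Let $A$ be an admissible configuration with total weight $W>0$, denominator $D$, and clique number at most $k$. For every integer $r\ge1$, there is an admissible configuration with total weight $rW/4$, denominator $4(2D)^r$, and clique number at most $k+r-1$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{thm2}} (using Lemma~\ref{main2}): \hspace{1mm} Let $j\ge1$ be the largest integer with $3r^j\le\log n$. Start with one segment of weight $1$ and one probe meeting it, and apply Lemma~\ref{main2} $j$ times. The result is an admissible configuration with total weight $W=(r/4)^j$ and clique number at most $1+(r-1)j\le r\log\log n$.

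It has denominator $2^{d_j}$, where $d_0=0$ and $d_{i+1}=r(d_i+1)+2$. As $r\ge4$, induction gives $d_i\le 2r^i-2$. Hence
$$2^{d_j}W\le 2^{2r^j}r^j\le 2^{3r^j}\le n.$$
Every independent set has weight at most $1$. Lemma~\ref{blowup} therefore yields $n$ curves with the required clique number and with independence number at most $2n/W$. By the choice of $j$ we have $r^j>(\log n)/(3r)$, and so
$$W=(r^j)^{1-2/\log r}\ge\frac{(\log n)^{1-2/\log r}}{3r}.$$
The theorem follows. \qed

The idea behind Lemma~\ref{main2} is to nest $r$ generations of copies of $A$. The curves in a probe of one generation are, with equal probability, either kept in the final probe or made to intersect all later generations. An independent set has to use them without knowing which will happen. On average, it can therefore use only a bounded number of generations.

\medskip
\noindent{\bf Proof of Lemma~\ref{main2}:} \hspace{1mm} Let $w$ and $p$ be the weights and probabilities of $A$. We define configurations $G_0,G_1,\dots,G_r$ with weights $w_i$ and probabilities $p_i$. The configuration $G_0$ has no curves and one probe.

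To obtain $G_i$, take a copy of $A$ and split each of its probes $P$ in two. Into one part insert a copy $G_P^+$ of $G_{i-1}$, joined to the empty set. Into the other insert a copy $G_P^-$ of $G_{i-1}$, joined to all of $A(P)$. By Lemma~\ref{insert}, each probe $S$ of $G_{i-1}$ gives rise to two probes in place of $P$. They meet
$$A(P)\cup G_P^+(S)\qquad\mbox{and}\qquad G_P^-(S),$$
respectively. Give each of them probability $\frac12p(P)p_{i-1}(S)$. The curves of $A$ keep their weights, and on $G_P^+$ and $G_P^-$ we use the weights $\frac12p(P)w_{i-1}$.

By induction, $G_i$ has total weight $iW$ and denominator $(2D)^i$. A clique of $G_i$ either lies in $A$, or consists of a clique in one copy of $G_{i-1}$ and at most one curve of $A$. So for $i\ge1$ the clique number of $G_i$ is at most $k+i-1$.

We claim that every independent set $I$ of $G_i$ satisfies
\begin{equation}\label{two}
w_i(I)\le2\qquad\mbox{and}\qquad w_i(I)\le4\,p_i(I).
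\end{equation}
This is trivial for $i=0$. For $i\ge1$, let $I_P^\pm=I\cap G_P^\pm$, regarded as independent sets of $G_{i-1}$. Let $a_P=1$ if $I\cap A(P)\ne\emptyset$, and $a_P=0$ otherwise. Since $A$ is admissible, $w(I\cap A)\le\sum_Pp(P)a_P$. Therefore
$$w_i(I)\le\sum_Pp(P)X_P,\qquad\mbox{where}\quad X_P=a_P+\frac{w_{i-1}(I_P^+)+w_{i-1}(I_P^-)}2.$$
Also, $p_i(I)=\sum_Pp(P)Y_P$, where $Y_P$ is the probability that a random probe of $G_i$ meets a member of $I$, given that it arose from $P$.

{\bf Case 1:} $a_P=0$. Then $Y_P=\frac12\big(p_{i-1}(I_P^+)+p_{i-1}(I_P^-)\big)$. The induction hypothesis gives $X_P\le2$ and $X_P\le4Y_P$.

{\bf Case 2:} $a_P=1$. Some curve of $I\cap A(P)$ intersects every curve of $G_P^-$, so $I_P^-=\emptyset$. Hence $X_P=1+\frac12w_{i-1}(I_P^+)\le2$. The same curve meets every probe that comes from $G_P^+$. So $Y_P\ge\frac12$, and again $X_P\le4Y_P$.

Averaging over $P$ proves (\ref{two}). It follows that $G_r$, with weights $w_r/4$ and probabilities $p_r$, is admissible. It has the stated total weight, denominator, and clique number. \qed

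\vspace{0.1cm}

\noindent{\bf Final Remark:}
All curves in our constructions are graphs of smooth functions, and we may place them in the half-plane $x>0$. For large $M$, the homeomorphism $(x,y)\mapsto(x,y+Mx+Mx^2)$ turns them into graphs of increasing convex functions. So both theorems hold for increasing convex arcs as well.

We expect Theorem~\ref{thm1} to be best possible for fixed $t$, even among arbitrary curves.

\begin{conjecture}\label{conj}
For every $t\ge3$ there is a $c_t>0$ such that every $K_t$-free family of $n\ge4$ curves has a $K_{t-1}$-free subfamily with at least $c_tn/\log\log n$ members.
\end{conjecture}

Applied $t-s$ times, Conjecture~\ref{conj} would give a $K_s$-free subfamily of size $\Omega_t(n/(\log\log n)^{t-s})$, matching Theorem~\ref{thm1} for every $s$.

\end{document}
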